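\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The quantum spectrum of surfaces and the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the quantum spectrum of a smooth projective surface is governed by the minimal model program with scaling. Over the Novikov field we find the exact domain of convergence of the big quantum product and the asymptotics of the spectrum at each of its points. Over $\C$ we find the domain up to constants and prove uniform estimates. For every K\"ahler class, the valuations of the nonzero eigenvalues are the transition times of the program, with one explicit exception. On a rational surface we also find all multiplicities, and deduce that quantum cohomology is semisimple exactly when the roots of area zero form a system of type $A$.
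\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective surface over $\C$. Its genus zero Gromov--Witten (GW) invariants define a family of products on its even cohomology, and with it the Dubrovin connection. The leading coefficient of this connection at its irregular pole is the operator $K$ of quantum multiplication by the Euler field. The multiset $\Spec K$ of its eigenvalues is the \emph{quantum spectrum}.

We let the parameters take values in a field $\Bbbk$, which is either $\C$ or the Novikov field
\[
\Lambda=\Big\{\sum a_iz^{\lambda_i} : a_i\in\C,\ \lambda_i\in\R,\ \lambda_i\to\infty\Big\},\qquad |a|=e^{-\val a}.
\]
A parameter is a pair $(q,t)$. Here $\beta\mapsto q^\beta\in\Bbbk^\times$ is a character of $H_2(X,\Z)/\text{torsion}$, and $t\in\Bbbk$ is the coordinate of the point class. We define $\omega\in H^2(X,\R)$ by $|q^\beta|=e^{-\omega\cdot\beta}$.

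Kontsevich conjectured that a blow-up adds to the spectrum a group of distant eigenvalues coming from the centre. Gyenge and Szab\'o \cite{GS} treat a surface obtained from a minimal one by blow-ups with exceptional classes $E_i$. They fix $t$, and let the variables $q^{-E_i}$ and those of the minimal model tend to zero inside a cone in which all of them are comparable. They conclude that the spectrum is asymptotic to that of the minimal model together with the numbers $q^{E_i}$, up to sign. This describes one direction of $\omega$, lying outside the K\"ahler cone.

Our aim is to treat all directions. For K\"ahler classes there is a prediction. Gonz\'alez and Woodward \cite{GW} related the spectrum of a toric orbifold to the minimal model program, and Charest and Woodward \cite{CW} expect in general that the valuations of the nonzero eigenvalues are the transition times of this program.

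For irrational surfaces the spectrum has a closed form at every parameter (Propositions~\ref{prop:nef} and~\ref{prop:conic}). So let $X$ be rational. By deformation invariance we take it to be very general. Call $\omega$ \emph{admissible} if, for each real number $M$, only finitely many $(-1)$-curves $E$ have $\omega\cdot E\le M$. K\"ahler classes are admissible. By Lemma~\ref{lem:reduce}, for each admissible class there is a contraction of curves $E_1,\dots,E_r$ from $X$ to a surface $X_0\in\{\PP^2,\F_0,\F_1\}$ such that
\begin{equation}\label{eq:dec}
\omega=Tc_1+\ell f+\sum_{i=1}^rb_iE_i,\qquad \ell\ge0,\quad b_1\ge\dots\ge b_r\ge0 .
\end{equation}
If $X_0$ is ruled, $f$ is the class of a fibre. If $X_0=\PP^2$, then $f$ is the class of a line and $\ell=0$. Let $k$ be the number of positive $b_i$. The \emph{terminal model} $Y$ is obtained by contracting $E_1,\dots,E_k$. It is a del Pezzo surface if $\ell=0$, and we view it as a conic bundle with fibre $f$ if $\ell>0$. Put
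\[
\rho=e^{-T},\qquad
m=\begin{cases}2\ell+\sum_{i>-c_1^2}b_i&\text{if }c_1^2\le0,\\ \infty&\text{if }c_1^2>0,\end{cases}
\qquad
\varepsilon=\max\Big(e^{-m},\frac{\rho|t|}{1+\ell}\Big).
\]
The letters $c$ and $C$ denote small and large positive constants. They depend only on the second Betti number and may differ between occurrences.

\begin{theorem}\label{thm:complex}
Let $X$ be a rational surface and $\Bbbk=\C$. The quantum product diverges unless $\omega$ is admissible. For admissible $\omega$ the following hold.
\begin{enumerate}
\item The product converges if $\varepsilon<c$ and diverges if $\varepsilon>C$.
\item Suppose that contracting $E_1,\dots,E_j$, where $j\ge0$, gives a del Pezzo surface $Z$, and that
\[\eta\coloneqq\rho\max\big(|t|,|q^{-E_1}|,\dots,|q^{-E_j}|\big)<c.\]
Then the product converges, and $\Spec K$ is within $C\rho\eta^c$ of
\[\Spec K_Z(q,0)\cup\{-q^{E_1},\dots,-q^{E_j}\}.\]
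\item Suppose that $\ell>C$ and $\rho|t|<c\ell$. Then the product converges, and $\Spec K$ is within $C\rho e^{-c\ell}$ of the multiset of roots of
\[(\lambda^2-4q^f)^2\prod_{i=1}^r\big(\lambda+q^{E_i}+q^{f-E_i}\big).\]
\item Whenever $\varepsilon<c$, one of (2) and (3) applies, with an error of at most $C\rho\varepsilon^c$.
\end{enumerate}
\end{theorem}

Two multisets are within $\delta$ of each other if some bijection between them moves no point by more than $\delta$. Over $\Lambda$ the constants disappear.

\begin{theorem}\label{thm:novikov}
Let $X$ be a rational surface and $\Bbbk=\Lambda$. The quantum product converges if and only if $\omega$ is admissible and $\rho|t|<1$. In that case the algebra has $k$ factors isomorphic to $\Lambda$, on which $K$ has eigenvalues $\mu_1,\dots,\mu_k$ with
\[|\mu_i+q^{E_i}|\le\rho^2|q^{-E_i}|.\]
The other eigenvalues have valuation at least $T$. Let $\bar q^\beta\in\C^\times$ be the leading coefficient of $q^\beta$. The coefficients of $z^T$ in these eigenvalues form $\Spec K_Y(\bar q,0)$ if $\ell=0$. If $\ell>0$, they are the roots of $(\lambda^2-4\bar q^f)^2\prod_{i>k}(\lambda+\bar q^{E_i}+\bar q^{f-E_i})$.
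\end{theorem}

Many eigenvalues can share a leading term. For the parameters $q^\beta=z^{\omega\cdot\beta}$ used in symplectic geometry we decide which of them are equal. Let $R_\omega$ be the set of roots $\alpha$ of $X$ (Section~\ref{subsec:rational}) with $\omega\cdot\alpha=0$. For admissible $\omega$ it is a finite root system.

\begin{theorem}\label{thm:mult}
Let $X$ be a rational surface, $\omega$ an admissible class, $q^\beta=z^{\omega\cdot\beta}$ and $\rho|t|<1$. The multiple eigenvalues of $K$ are in bijection with the irreducible components of $R_\omega$. The multiplicity is $n+1$ for a component $A_n$, and $n+2$ for a component $D_n$ $(n\ge4)$ or $E_n$ $(n=6,7,8)$. The quantum cohomology is semisimple if and only if all components are of type $A$.
\end{theorem}

Now let $\omega$ be a K\"ahler class on any projective surface. The minimal model program with scaling follows the class $\omega-sc_1$ for $s\ge0$, as does the K\"ahler--Ricci flow \cite{SoW}. It contracts $(-1)$-curves at times $T_1\le\dots\le T_k$ and reaches a surface $Y$. Either it continues forever, and we set $T=\infty$, or $Y$ collapses to a point or a curve at a time $T>T_k$.

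\begin{corollary}\label{cor:mmp}
Let $\omega$ be a K\"ahler class on a smooth projective surface, $q^\beta=z^{\omega\cdot\beta}$ and $t=0$. Then $K$ has $k$ eigenvalues with leading terms $-z^{T_1},\dots,-z^{T_k}$. All other eigenvalues have valuation exactly $T$, with one exception. If $Y=\PP^1\times\PP^1$ collapses to a point, there is a double eigenvalue which is zero for $k=0$ and has valuation $2T-T_k$ for $k>0$.
\end{corollary}

This decides the expectation of Charest and Woodward for every K\"ahler class on a projective surface.

To compare with \cite{GS}, take $Z=X_0=\PP^2$ in Theorem~\ref{thm:complex}(2), and write $q_1=q^f$ and $q_{1+i}=q^{-E_i}$. The eigenvalues are asymptotic to the three values of $3q_1^{1/3}$ and to the $-q_{1+i}^{-1}$ as soon as
\[|q_1|^{1/3}\max\big(|t|,|q_2|,\dots,|q_{r+1}|\big)\to0 .\]
No cone is needed, and $t$ and the $q_{1+i}$ may even be unbounded. The case $Z=X_0=\F_0$ is analogous. We use additive errors in place of the ratios of \cite{GS} because, by Corollary~\ref{cor:mmp}, a zero eigenvalue of $\F_0$ can become nonzero on the blow-up.

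Iritani \cite{Ir} proved the blow-up conjecture in all dimensions as a formal decomposition of quantum $D$-modules. Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY} realised this decomposition on non-archimedean domains. The splitting of the $\mu_i$ in Theorem~\ref{thm:novikov} is the same phenomenon, and we prove it by Bayer's rescaling of the exceptional classes \cite{Ba}. Those works concern a given contraction. The new points here are the full domain of convergence, the choice of the contraction that governs each of its points, the uniform complex estimates, and the exact valuations and multiplicities. Regions of convergence for rational surfaces were found in \cite{IKS} and \cite{GS}.

Theorem~\ref{thm:mult} is known for del Pezzo surfaces with $\omega=c_1$; see \cite{CM,BM}. Kawamoto \cite{Ka} proved that a monotone symplectic four-manifold with semisimple quantum cohomology contains no $D_4$-configuration of Lagrangian spheres. Our theorem shows that, for every K\"ahler class on a rational surface, the corresponding configuration of roots is the only obstruction. The multiplicities are the Euler numbers of the Kodaira fibres $I_{n+1}$, $I^*_{n-4}$, $IV^*$, $III^*$ and $II^*$, as mirror symmetry suggests for del Pezzo surfaces \cite{AKO}. We do not locate the exact boundary of the complex domain, and we make no claim in higher dimensions.

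Section~\ref{sec:background} collects the facts we need about GW invariants and proves \eqref{eq:dec}. Section~\ref{sec:K} contains two lemmas about $K$, and Section~\ref{sec:models} computes the spectrum for the three kinds of terminal model. Theorem~\ref{thm:novikov} is proved in Section~\ref{sec:newton} and the other results in Section~\ref{sec:spectrum}. All questions of convergence are dealt with in the Appendix.

\section{Notation and background}\label{sec:background}

\subsection{The quantum product}
We identify $H_2$ with $H^2$. We write $p$ for the point class and $(\ ,\ )$ for the Poincar\'e pairing. For $\beta\ne0$ put $n_\beta=c_1\cdot\beta-1$, and let $N_\beta$ be the genus zero invariant with $n_\beta$ point insertions; it is zero if $n_\beta<0$. The potential is
\[\Phi=\sum_\beta\Phi_\beta,\qquad \Phi_\beta=N_\beta\,q^\beta\frac{t^{n_\beta}}{n_\beta!}.\]
Set $\partial_vq^\beta=(v\cdot\beta)q^\beta$ for $v\in H^2$, and $\partial_p=\partial/\partial t$. The quantum product is commutative and associative with unit $1$. For $v,w,w'\in H^2\oplus H^4$ it satisfies
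\begin{equation}\label{eq:product}
v*w=v\cup w+\sum_\beta\big(\partial_v\partial_w\Phi_\beta\cdot\beta+\partial_v\partial_w\partial_p\Phi_\beta\cdot1\big),
\qquad (v*w,w')=\partial_v\partial_w\partial_{w'}\Phi .
\end{equation}
We say that it \emph{converges} if these series converge absolutely when $\Bbbk=\C$, or if their terms tend to zero when $\Bbbk=\Lambda$.

The operator $K=K_X(q,t)$ is multiplication by $\cE=c_1-tp$ on $H^{\rm ev}(X,\Bbbk)$. The coordinate of $H^0$ would only translate the spectrum. The coefficient of $tp$ is normalised differently in \cite{GS}; none of our arguments depends on it.

For $a\in\Bbbk^\times$, the substitution $(q^\beta,t)\mapsto(a^{c_1\cdot\beta}q^\beta,t/a)$ multiplies each $\Phi_\beta$ by $a$. Multiplication by $a^{-i}$ on $H^{2i}$ is an isomorphism from the old algebra to the new one, and the spectrum gets multiplied by $a$. Taking $a=e^T$ or $a=z^{-T}$, we may assume in the proofs that $T=0$ and $\rho=1$.

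\subsection{GW invariants of rational surfaces}\label{subsec:rational}
Every rational surface deforms to $\F_0$ or to the blow-up of the plane in $\nu$ very general points. In the second case let $H,G_1,\dots,G_\nu$ be the standard basis of $H^2$. The simple roots are $\alpha_i=G_i-G_{i+1}$ and, if $\nu\ge3$, $\alpha_0=H-G_1-G_2-G_3$. On $\F_0$ the only simple root is the difference of the two rulings.

The reflections in the simple roots generate the Weyl group $W$, and the \emph{roots} are the $W$-translates of the simple roots. Each root is a combination of simple roots with coefficients of one sign \cite[\S5.4]{Hum}. Each element of $W$ takes a standard basis to the standard basis of another contraction to the plane \cite{Na}.

\begin{theorem}[{\cite[Sections 3--5]{GP}, \cite{Hu}}]\label{thm:GP}
On these surfaces the following hold.
\begin{enumerate}
\item $N_\beta\ge0$. If $N_\beta\ne0$, then $\beta$ is the class of an irreducible rational curve. If $n_\beta>0$, then $N_\beta$ is the number of such curves through $n_\beta$ general points.
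\item $N_E=1$ for every $(-1)$-curve $E$. Pulling back $\beta$ under the blow-up of a point preserves $N_\beta$. If $n_\beta>0$ and $E$ is the new exceptional curve, then $N_{\beta-E}=N_\beta$.
\item The numbers $N_\beta$ are $W$-invariant.
\end{enumerate}
\end{theorem}

Given a contraction $X\to X_0$, we write
\[x_i=q^{-E_i},\qquad d=\beta\cdot f,\qquad a_i=\beta\cdot E_i .\]
Let $N_\beta\ne0$. Then $d\ge0$, and $a_i\ge0$ unless $\beta=E_i$. If $d=0$, then $\beta$ is one of the $E_i$ or, for ruled $X_0$, one of $f$ and $f-E_i$. If $d\ge1$, then $0\le a_i\le d$. In that case $\|\beta\|\le C(d+n_\beta)$, the norm being taken in a basis formed by the $E_i$ and a fixed basis of $H^2(X_0)$. There are at most $(d+1)^r$ such classes with given $d\ge1$ and $n_\beta$. If \eqref{eq:dec} holds with $T=0$, then
\begin{equation}\label{eq:size}
|q^\beta|=e^{-\ell d}\prod_i|x_i|^{a_i},\qquad |x_i|=e^{-b_i}.
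\end{equation}

\subsection{Admissible classes}
The next lemma rests on the classical Cremona reduction; compare \cite{Na,KK}. Put $e_i=E_i-f/2$.

\begin{lemma}\label{lem:reduce}
Let $\omega$ be admissible.
\begin{enumerate}
\item There is a decomposition \eqref{eq:dec}, and $m>0$. The class $\omega$ determines $T$, $\ell f$ and $\sum b_iE_i$. If $\ell=0$, then $Y$ is a del Pezzo surface.
\item $R_\omega$ is the orthogonal sum of the type $A$ systems $\{E_i-E_j: i\ne j,\ b_i=b_j=b\}$, for $b>0$, and of a system $R_Y$. If $\ell=0$, then $R_Y$ consists of all roots of $Y$. If $\ell>0$, then $R_Y=\{\pm e_i\pm e_j:k<i<j\le r\}$ is of type $D_{r-k}$.
\end{enumerate}
\end{lemma}

Here $D_0$ and $D_1$ are empty, $D_2=A_1+A_1$ and $D_3=A_3$.

\begin{proof}
The cases $X=\PP^2$ and $X=\F_0$ are immediate, so let $\nu\ge1$. For $\nu\ge2$ the class $H$ is the sum of the three $(-1)$-curves $H-G_1-G_2$, $G_1$ and $G_2$. Hence $\omega$ attains a minimum on the orbit $WH$. Choose a standard basis with $\omega\cdot H$ minimal and with $g_i=\omega\cdot G_i$ nonincreasing. Since $H+\alpha_0\in WH$ when $\nu\ge3$, the class $\omega$ is nonnegative on all simple roots. It follows that $R_\omega$ is generated by the simple roots that it contains.

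Let $T$ be the smaller of $\omega\cdot H/3$ and $\omega\cdot(H-G_1)/2$, and replace $\omega$ by $\omega-Tc_1$. This does not change its values on roots. There are two possibilities.

If $\omega\cdot H=0\ge g_1$, then $\omega=\sum(-g_i)G_i$ has the required form with $X_0=\PP^2$. The root $\alpha_0$ lies in $R_\omega$ exactly when $g_1=g_2=g_3=0$. This gives (2).

Otherwise $\omega\cdot H=g_1>0$. With $f=H-G_1$ we have $\omega=g_1f-\sum_{i\ge2}g_iG_i$. For $\nu\ge3$, the roots $\alpha_0$ and $\alpha_2$ give $g_3\le-|g_2|$. If $\nu=1$ or $g_2\le0$, we take $X_0=\F_1$ and $\ell=g_1$. If $g_2>0$, we replace $G_2$ by $f-G_2$ and obtain $X_0=\F_0$ and $\ell=g_1-g_2$. In both cases the simple roots other than $\alpha_1$ are now $f-G_2-G_3$ and the $G_i-G_{i+1}$ with $i\ge2$. Moreover $\alpha_1\in R_\omega$ exactly when $\ell=0$, and then $Y=\F_0$. This again gives (2). The $E_i$ are the contracted $G_i$ in reverse order.

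If $\nu\ge9$, then $m=\omega\cdot\delta$, where $\delta=3H-G_1-\dots-G_9$ in the chosen standard basis. The classes $G_9+j\alpha_1+j^2\delta$ with $j\in\Z$ are $(-1)$-curves \cite{Na}, so admissibility forces $m>0$. If also $\ell=0$, this says that $k\ge1-c_1^2$, that is, $c_1(Y)^2\ge1$.

Finally, in any decomposition \eqref{eq:dec}, $T$ is the minimum of $\omega\cdot\beta/c_1\cdot\beta$ over the classes with $N_\beta\ne0$ and $n_\beta>0$; it is attained at $f$. The classes $\ell f$ and $\sum b_iE_i$ are the two parts of the Zariski decomposition of $\omega-Tc_1$. This proves uniqueness.
\end{proof}

For each $(-1)$-curve $E$, the class $E+H$ lies in the closure of the positive cone. So every class in the open positive cone is admissible. This includes the K\"ahler classes of all deformations of $X$.

Let $\omega$ be a K\"ahler class on any projective surface, and let $E_1,\dots,E_k$ be the total transforms of the curves contracted by the minimal model program with scaling. Then $T_i=\omega\cdot E_i$. If $T<\infty$, the class $\omega-Tc_1-\sum(T-T_i)E_i$ is zero when $Y$ collapses to a point. When $Y$ collapses to a curve, it is a positive multiple of the fibre of a conic bundle. For rational $X$ this is a decomposition \eqref{eq:dec} after deformation. By uniqueness, the two meanings of $T$, $k$ and $Y$ in the Introduction agree, and $b_i=T-T_i$ for $i\le k$.

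\subsection{Consequences of the WDVV relations}

\begin{lemma}\label{lem:wdvv}
Let $X$ be rational, $n_\beta\ge1$, and let $\gamma\in H^2(X,\R)$ satisfy $\gamma\cdot\beta=0$. Then
\begin{equation}\label{eq:wdvv}
-\gamma^2N_\beta=\frac12\sum_{\beta_1+\beta_2=\beta}\binom{n_\beta-1}{n_{\beta_1}}N_{\beta_1}N_{\beta_2}\,(\beta_1\cdot\beta_2)\,(\gamma\cdot\beta_1)^2,
\end{equation}
and every summand is nonnegative.
\end{lemma}

\begin{proof}
Choose $v\in H^2$ with $v\cdot\beta=1$. Take the coefficient of $q^\beta$ in the identity $(\gamma*\gamma,v*v)=(\gamma*v,\gamma*v)$, and symmetrise in $\beta_1$ and $\beta_2$. Since
\[(\gamma\cdot\beta_1)(v\cdot\beta_2)-(\gamma\cdot\beta_2)(v\cdot\beta_1)=\gamma\cdot\beta_1,\]
this gives \eqref{eq:wdvv}. Distinct irreducible curves meet nonnegatively, and $\beta_1=\beta_2$ implies $\gamma\cdot\beta_1=0$.
\end{proof}

Suppose that $X_0$ is ruled, $d\ge1$ and $n_\beta\ge1$. Take $\gamma=E_i-(a_i/d)f$, and keep only the two terms with $\{\beta_1,\beta_2\}=\{E_i,\beta-E_i\}$. We recover an inequality from the Appendix of \cite{GS}:
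\begin{equation}\label{eq:mono}
N_\beta\ge(a_i+1)N_{\beta-E_i}.
\end{equation}

\section{The operator $K$}\label{sec:K}

\subsection{Structure of $K$}
By \eqref{eq:product}, the classes $\beta=E_1,\dots,E_r$ contribute to $K$ the diagonal operator
\begin{equation}\label{eq:D}
DE_i=-q^{E_i}E_i,\qquad D|_{H^{\rm ev}(X_0)}=0 .
\end{equation}
Its entries can be arbitrarily large and of unrelated sizes. We need a perturbation bound that does not depend on them.

\begin{lemma}\label{lem:perturb}
Let $D$, $B$ and $\Delta$ be complex $n\times n$ matrices. Suppose that $D$ is diagonal, $\|B\|\le M$ and $\|\Delta\|\le\eta$, where $\eta\le1\le M$. Then the spectra of $D+B$ and $D+B+\Delta$ are within $CM\eta^{1/n}$ of each other, with $C$ depending only on $n$.
\end{lemma}

\begin{proof}
By Gershgorin's theorem both spectra are within $CM$ of that of $D$, so we may assume that $\eta$ is small. Number the eigenvalues $\mu_i$ of $D+B$ so that $|\mu_i-D_{ii}|\le CM$. Expanding the determinant gives, for $0\le s\le1$,
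\[\Big|\det(\lambda-D-B-s\Delta)-\prod_i(\lambda-\mu_i)\Big|\le C\eta\prod_i\big(|\lambda-\mu_i|+M\big).\]
Hence each eigenvalue $\lambda$ of $D+B+s\Delta$ satisfies $|\lambda-\mu_i|\le(C\eta)^{1/n}(|\lambda-\mu_i|+M)$ for some $i$. It therefore lies in the union of the discs of radius $2M(C\eta)^{1/n}$ about the $\mu_i$. By continuity, the number of eigenvalues in each component of this union does not depend on $s$.
\end{proof}

\subsection{Symmetry under the Weyl group}

\begin{lemma}\label{lem:sym}
Let $X$ be rational, and suppose that the product converges at $(q,t)$. Let $R$ be a finite irreducible system of roots of $X$, of rank $n$, with $q^\alpha=1$ for all $\alpha\in R$. Then $K$ acts on the span $U$ of $R$ by a scalar $\mu$. Its generalised eigenspace $A_\mu$ has the following properties.
\begin{enumerate}
\item $\dim A_\mu\ge n+1$. If equality holds, the algebra $A_\mu$ is semisimple.
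\item If $R$ is not of type $A$, then $A_\mu$ is not semisimple and $\dim A_\mu\ge n+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:GP}(3), the group $W(R)$ acts by algebra automorphisms fixing $\cE$. The representation $U$ is irreducible and nontrivial, and $U^\perp$ is trivial. So $K$ is a scalar on $U$.

The space $A_\mu$ is a direct factor of the algebra. Its unit $\pi$ is invariant, so $A_\mu\supset\Bbbk\pi\oplus U$. If equality holds, the nilradical is a subrepresentation not containing $\pi$, so it is $0$ or $U$. But $U$ is not an ideal, because $(\alpha*\alpha,1)=-2$ while $(U,1)=0$. This proves (1).

If $A_\mu$ is semisimple, then $W(R)$ permutes its basis of primitive idempotents faithfully. A reflection fixes a hyperplane, so it acts as a transposition. A group generated by transpositions is a product of reflection groups of type $A$. Together with (1), this proves (2).
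\end{proof}

\section{The spectrum of the terminal models}\label{sec:models}

\subsection{Case 1: $-c_1(X_{\min})$ is nef}

\begin{proposition}\label{prop:nef}
Let $X$ be obtained by $r$ blow-ups from a surface $X_{\min}$ with nef canonical class. At every parameter, $\Spec K$ consists of $-q^{E_1},\dots,-q^{E_r}$ and zeros.
\end{proposition}

\begin{proof}
This case is in \cite{GS}; we include the short argument. The surface $X_{\min}$ has at most countably many rational curves. After a deformation, the centres are distinct points lying on none of them. A genus zero stable map with $c_1\cdot\beta>0$ then has image in one $E_i$, and it misses a general point. Hence $\Phi=\sum q^{E_i}$, and $K$ is the sum of \eqref{eq:D} and an operator that raises the degree.
\end{proof}

\subsection{Case 2: conic bundles}
Let $X$ be the blow-up of a $\PP^1$-bundle over a curve at $r$ points in distinct fibres. Write $\Phi^{(d)}$ for the part of $\Phi$ with $\beta\cdot f=d$. A connected curve in a fibre passes through at most one general point, and $c_1$ has degree one on each component of a singular fibre. Therefore
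\[\Phi^{(0)}=q^ft+\sum_i\big(q^{E_i}+q^{f-E_i}\big).\]
Let $\circ$ be the product obtained from \eqref{eq:product} by keeping only these terms. It is associative, because $d\ge0$ for every class that occurs in $\Phi$. Let $K^\circ$ be the operator $\cE\circ$.

\begin{proposition}\label{prop:conic}
We have
\[\det(\lambda-K^\circ)=(\lambda^2-4q^f)^2\prod_{i=1}^r\big(\lambda+q^{E_i}+q^{f-E_i}\big).\]
If the base has positive genus, then $K=K^\circ$.
\end{proposition}

\begin{proof}
Formula \eqref{eq:product} gives
\begin{equation}\label{eq:K0}
K^\circ f=2p,\qquad K^\circ p=2q^ff,\qquad K^\circ E_i=p-q^{E_i}E_i+q^{f-E_i}(f-E_i).
\end{equation}
Modulo the span of $f$, $p$ and the $E_i$, we have $K^\circ1=c_1$ and $K^\circ c_1=4q^f$. So $K^\circ$ is block triangular with the stated determinant. Over a base of positive genus, all rational curves lie in fibres.
\end{proof}

Every irrational surface deforms to one covered by Proposition~\ref{prop:nef} or~\ref{prop:conic}.

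\subsection{Case 3: del Pezzo surfaces}
The following computation is known; see \cite{CM,BM}.

\begin{proposition}\label{prop:dP}
At $q=1$ and $t=0$, the characteristic polynomial of $K$ on a del Pezzo surface $Y$ is as follows.
\[
\begin{array}{c|c|l}
Y&\text{roots}&\det(\lambda-K)\\ \hline
\PP^2&\emptyset&\lambda^3-27\\
\F_0&A_1&\lambda^2(\lambda^2-16)\\
\F_1&\emptyset&\lambda^4+\lambda^3-8\lambda^2-36\lambda-11\\
c_1^2=7&A_1&(\lambda+1)^2(\lambda^3+\lambda^2-18\lambda-43)\\
c_1^2=6&A_2+A_1&(\lambda+2)^3(\lambda+3)^2(\lambda-6)\\
c_1^2=5&A_4&(\lambda+3)^5(\lambda^2-5\lambda-25)\\
c_1^2=4&D_5&(\lambda+4)^7(\lambda-12)\\
c_1^2=3&E_6&(\lambda+6)^8(\lambda-21)\\
c_1^2=2&E_7&(\lambda+12)^9(\lambda-52)\\
c_1^2=1&E_8&(\lambda+60)^{10}(\lambda-372)
\end{array}
\]
The repeated factors give the eigenvalues on the components of the root system, in the order listed. All other eigenvalues are simple and nonzero.
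\end{proposition}

\begin{proof}
Write $\sum_j$ for a sum over the classes with $c_1\cdot\beta=j$, and put $S_j=\sum_jN_\beta$. Then $K1=c_1$ and, for $v\in H^2$,
\[Kv=(c_1\cdot v)p+\sum\nolimits_1N_\beta(v\cdot\beta)\beta+2\sum\nolimits_2N_\beta(v\cdot\beta),\qquad Kp=2\sum\nolimits_2N_\beta\beta+3S_3 .\]
The first two rows follow at once. The eigenvalue on a root $\alpha$ is $-\frac12\sum_1N_\beta(\alpha\cdot\beta)^2$. Counting $(-1)$-curves gives the listed values.

For $\F_1$ use the basis $1,H,G_1,p$. View the surface of degree $7$ as $\F_0$ blown up once, with rulings $f,f'$ and exceptional curve $E$, and use the basis $1,f+f',E,p$ of the $W$-invariants. The two matrices are
\[
\begin{pmatrix}0&2&2&3\\3&0&0&2\\-1&0&-1&-2\\0&3&1&0\end{pmatrix},\qquad
\begin{pmatrix}0&4&0&3\\2&1&1&2\\-1&-2&-3&0\\0&4&1&0\end{pmatrix}.
\]
The quartic and the cubic that result are irreducible modulo $2$, so their roots are simple.

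In degrees $6$ and $5$ the invariants are spanned by $1,c_1,p$. The characteristic polynomial on them is $\lambda^3-(S_1/c_1^2)\lambda^2-8S_2\lambda-3c_1^2S_3$, where $(S_1,S_2,S_3)$ is $(6,3,2)$ and $(10,5,5)$ respectively.

In degrees $4,3,2,1$, Lemma~\ref{lem:sym}(2) accounts for all eigenvalues but one. The last is found from the trace $\sum_1N_\beta\beta^2$, which is $-16$, $-27$, $-56$ and $-240+12$ respectively.
\end{proof}

\section{The Newton polygon}\label{sec:newton}

We work over $\Lambda$, with valuation ring $\cO$ and maximal ideal $\fm$. We use the following form of Hensel's lemma. Let $L$ be a commutative $\cO$-algebra, free of finite rank, and let $a\in\fm$. If $w^2-w\in aL$, then $w$ is congruent modulo $aL$ to an idempotent, as one sees by iterating $w\mapsto3w^2-2w^3$. An idempotent is determined by its image in $L/\fm L$.

\begin{proof}[Proof of Theorem~\ref{thm:novikov}]
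The domain of convergence is given by Propositions~\ref{prop:conv} and~\ref{prop:div}. Take a point of it with $T=0$. Then $t$ and $x_1,\dots,x_k$ lie in $\fm$. Let $V=H^{\rm ev}(Y,\cO)$, and let $V^+$ be its part of positive degree. As in \cite{Ba}, we rescale the exceptional classes:
\[\hat E_i=x_iE_i,\qquad L=V\oplus\bigoplus_{i\le k}\cO\hat E_i\ \subset\ L'=V\oplus\bigoplus_{i\le k}\cO E_i .\]
Let $N_\beta\ne0$ and $\beta\notin\{E_1,\dots,E_k\}$. By \eqref{eq:size} we have $q^\beta\in z^{\ell d}\cO$, and $a_iq^\beta\in z^{\ell d}x_i\cO$ for $i\le k$. So $q^\beta\beta\in z^{\ell d}L$, and therefore
\begin{equation}\label{eq:integral}
\text{for $v,w\in L'$, the contribution of $\beta$ to $v*w$ lies in $z^{\ell d}L$.}
\end{equation}
Adding the cup product and the contributions of $E_1,\dots,E_k$, we find for $i,j\le k$ that
\begin{equation}\label{eq:order}
V*V\subset L,\qquad V^+*E_i\subset L,\qquad E_i*E_j\in\delta_{ij}x_i^{-1}E_i+L .
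\end{equation}
Thus $L$ is a subalgebra. In $L/\fm L$ the $\hat E_i$ are orthogonal idempotents, and each spans a one-dimensional ideal. The quotient $\bar A$ by these ideals is $H^{\rm ev}(Y,\C)$. Its product comes from the classes with $|q^\beta|=1$, evaluated at $(\bar q,0)$. By \eqref{eq:size} and Theorem~\ref{thm:GP}(2), it is the quantum product of $Y$ if $\ell=0$, and the product $\circ$ of $Y$ if $\ell>0$.

By \eqref{eq:order} and Hensel's lemma, there are orthogonal idempotents $\pi_i\in\hat E_i+x_i^2L$, and each $\pi_i*L$ has rank one. Let $\chi_i$ be the corresponding character. Then $\chi_i(L)\subset\cO$ and $\chi_i(\hat E_i)\in1+x_i^2\cO$. If $v\in V^+$, or if $v=E_j$ with $j\le k$ and $j\ne i$, then $v*\hat E_i\in x_iL$, so $\chi_i(v)\in x_i\cO$. As $\cE=c_1(Y)-tp-\sum_{j\le k}E_j$, we obtain
\[\mu_i\coloneqq\chi_i(\cE)\in-x_i^{-1}+x_i\cO .\]

Put $\pi_0=1-\sum\pi_i$ and $w_i=E_i-x_i^{-1}\pi_i\in x_iL$. Then
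\begin{equation}\label{eq:E0}
\pi_0*\cE=\pi_0*\Big(c_1(Y)-tp-\sum_{i\le k}w_i\Big).
\end{equation}
This element lies in the algebra $\pi_0*L$, whose reduction is $\bar A$, and it reduces to $c_1(Y)$. So the characteristic polynomial of $K$ on this factor has coefficients in $\cO$, and reduces to that of $c_1(Y)$ on $\bar A$. For $\ell>0$ the latter is given by Proposition~\ref{prop:conic}.
\end{proof}

\section{The spectrum of a rational surface}\label{sec:spectrum}

\subsection{Complex parameters}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Assume $T=0$. The claims about divergence are Proposition~\ref{prop:div}, and convergence in (2) and (3) is Proposition~\ref{prop:conv}.

In the situation of (2), Proposition~\ref{prop:conv}(1) gives $K=D+B+B'+\Delta$. Here $D$ is \eqref{eq:D}, $\|B\|\le C$, $\|\Delta\|\le C\eta$, and
\[D+B=K_Z(q,0)\oplus\operatorname{diag}\big(-q^{E_1},\dots,-q^{E_j}\big).\]
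The operator $B'$ holds the remaining cup products. It is given by $B'1=-\sum_{i\le j}E_i$ and $B'E_i=p$ for $i\le j$, and it vanishes on $H^2(Z)\oplus H^4(Z)$.

Define $\Xi$ by $\Xi1=-\sum_{i\le j}x_iE_i$ and $\Xi E_i=-x_ip$ for $i\le j$, with $\Xi=0$ on $H^2(Z)\oplus H^4(Z)$. Then $\|\Xi\|\le C\eta$ and $D\Xi-\Xi D=-B'$. Hence
\[
(1+\Xi)^{-1}K(1+\Xi)=D+(1+\Xi)^{-1}\big(B+\Delta+(B+B'+\Delta)\Xi\big)=D+B+O(\eta).
\]
Lemma~\ref{lem:perturb} now gives (2).

In the situation of (3) we have $|q^f|=1$ and $|q^{f-E_i}|\le1$. So $K^\circ=D+B$ with $\|B\|\le C\ell$. Proposition~\ref{prop:conv}(2) gives $\|K-K^\circ\|\le C\ell e^{-\ell/2}$. Then (3) follows from Lemma~\ref{lem:perturb} and Proposition~\ref{prop:conic}.

For (4), the case $\varepsilon=0$ is (2) with $j=0$. Let $\varepsilon>0$ be small. If $\ell\ge\frac1{11}\log(1/\varepsilon)$, then (3) applies and $e^{-\ell}\le\varepsilon^{1/11}$. Otherwise $|t|\le\varepsilon(1+\log(1/\varepsilon))$, and we take $j=\max(0,1-c_1^2)$, so that $Z$ is a del Pezzo surface. If $j>0$, the sum in the definition of $m$ has at most nine terms. Thus
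\[\log(1/\varepsilon)\le m\le2\ell+9b_j,\]
and so $b_j\ge\frac1{11}\log(1/\varepsilon)$. Therefore (2) applies with $\eta\le\varepsilon^{1/11}$. This proves (4), and with it the convergence in (1).
\end{proof}

\subsection{Multiplicities}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Assume $T=0$, and keep the notation of Section~\ref{sec:newton}. Lemma~\ref{lem:sym} attaches an eigenvalue to each component of $R_\omega$. We show that these are distinct, that they have the stated multiplicities, and that all other eigenvalues are simple. The criterion for semisimplicity then follows from the same lemma.

\emph{Step 1: the exceptional eigenvalues.} We have $|\mu_i|=e^{b_i}>1$, while the eigenvalues on $\pi_0*L$ lie in $\cO$. If $b_i=b_j>0$, the reflection in $E_i-E_j$ exchanges $\pi_i$ and $\pi_j$. Hence $\mu_i=\mu_j$, and $\pi_i-\pi_j$ is a multiple of $E_i-E_j$. By Lemma~\ref{lem:reduce}(2), this settles the $\mu_i$ and the components of $R_\omega$ outside $R_Y$.

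The reflections of $R_Y$ fix every $\pi_i$. So the span of $R_Y$ lies in the factor cut out by $\pi_0$, which is all that remains to be studied.

\emph{Step 2: the case $\ell=0$.} The characteristic polynomial on $\pi_0*L$ reduces to the one in Proposition~\ref{prop:dP}. The multiplicity of an eigenvalue is at most that of its reduction. For the eigenvalues attached to $R_Y$, this upper bound equals the lower bound of Lemma~\ref{lem:sym}. Different components have different reductions, and the remaining reductions are simple. This settles the case $\ell=0$.

\emph{Step 3: the case $\ell>0$, to order zero.} Put $s=z^\ell$. We have $q^f=1$, and $x_i=1$ for $i>k$. By Proposition~\ref{prop:conic}, the eigenvalues of $c_1(Y)$ on $\bar A$ are $2y$ with $y=\pm1$. The multiplicity of $2y$ is $n+2$, where $n=0$ if $y=1$ and $n=r-k$ if $y=-1$. Fix $y$ and put $\sigma=p+yf$. If $y=-1$, rename $e_{k+1},\dots,e_r$ as $e_1,\dots,e_n$.

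The arguments of Section~\ref{sec:newton} apply equally to the product $\circ$ of $X$. By \eqref{eq:integral},
\begin{equation}\label{eq:close}
v*w-v\circ w\in sL\qquad\text{for }v,w\in L'.
\end{equation}
Let $\pi$ and $\tilde\pi$ be the idempotents of $(L,\circ)$ and $(L,*)$ that lift the unit of the generalised $2y$-eigenspace in $\bar A$. By \eqref{eq:close}, $\tilde\pi-\pi\in sL$.

By \eqref{eq:K0}, the classes $\sigma,e_1,\dots,e_n$ are eigenvectors of $K^\circ$ with eigenvalue $2y$. Formula \eqref{eq:product} gives
\begin{equation}\label{eq:local}
e_i\circ e_j=-\delta_{ij}\sigma,\qquad e_i\circ\sigma=\sigma\circ\sigma=0 .
\end{equation}
So $\pi,e_1,\dots,e_n,\sigma$ is a basis of $\pi\circ L$. We have $(\pi,\sigma)=1$ and $(\pi,e_i)=(\sigma,e_i)=(\sigma,\sigma)=0$. Pairing with $\sigma$ and the $e_i$ shows that
\[\cE\circ\pi=2y\pi+\kappa\sigma\qquad\text{for some }\kappa\in\cO .\]
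In $\bar A$ we have $c_1\circ c_1=4+(8-r+k)p+(r-k)f$, as well as $p\circ\pi=\sigma/2$ and $f\circ\pi=y\sigma/2$. Squaring the last display therefore gives $4y\kappa\equiv4-n$ modulo $\fm$. So $\kappa$ is a unit if $n\le3$.

\emph{Step 4: the first order in $s$.} Write $\tilde v=\tilde\pi*v$. For $v\in\pi\circ L$ we have $\tilde v-v\in sL$. Thus $\tilde\pi,\tilde e_1,\dots,\tilde e_n,\tilde\sigma$ is a basis of $A\coloneqq\tilde\pi*L$. It satisfies \eqref{eq:local} and the pairing relations above modulo $s$. We claim that also
\begin{equation}\label{eq:Eclose}
\cE*\tilde\pi\equiv2y\tilde\pi+\kappa\tilde\sigma\pmod{sA}.
\end{equation}
Let $\pi_i^\circ$ and $w_i^\circ$ be the analogues of $\pi_i$ and $w_i$ for $\circ$. Since $\pi_i^\circ\in x_iL'$, \eqref{eq:close} gives $\pi_i^\circ*\pi_i^\circ-\pi_i^\circ\in x_i^2sL$. Hence $\pi_i-\pi_i^\circ\in x_i^2sL$, and so $w_i-w_i^\circ\in sL$. Now \eqref{eq:Eclose} follows from \eqref{eq:E0}.

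Next we compute $\Phi^{(1)}$. Let $S$ be the section class of $X_0$ with square $0$ or $-1$, so that $q^S=s$. By Theorem~\ref{thm:GP}, the classes with $d=1$ and $N_\beta\ne0$ are the $S+jf-\sum_{i\in I}E_i$ with $n_\beta\ge0$, and each has $N_\beta=1$. Summing over them gives
\[\Phi^{(1)}=\sum_{\xi^2=q^f}\Psi_\xi,\qquad \Psi_\xi=\frac12\,q^S\xi^{-n_S}e^{\xi t}\prod_{i=1}^r(1+\xi x_i).\]
We evaluate derivatives at our point, where $\xi=\pm1$. The derivation $\partial_\sigma$ multiplies $\Psi_\xi$ by $\xi+y$, so it kills $\Psi_{-y}$. The derivation along $E_i-f/2$ replaces the factor $1+\xi x_i$ by $(\xi x_i-1)/2$. For $i>k$ it therefore kills $\Psi_1$, and in $\Psi_{-1}$ it replaces a vanishing factor by $-1$. The factors with $i\le k$ are units. It follows that, for $n\le3$, the derivative $\partial_{e_1}\cdots\partial_{e_n}\partial_\sigma^{3-n}\Phi^{(1)}$ has absolute value $|s|$.

The same derivative of $\Phi^{(0)}$ vanishes by \eqref{eq:local}, and the classes with $d\ge2$ contribute an element of $s^2\cO$. Moreover, for $v,w,w'\in\pi\circ L$, the numbers $(v*w,w')$ and $(\tilde v*\tilde w,\tilde w')$ differ by a triple product of elements of $(1-\tilde\pi)*sL$. This lies in $s^3\cO$. We conclude that
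\begin{equation}\label{eq:key}
\big|\big(\tilde e_1*\dots*\tilde e_n*\tilde\sigma^{3-n},\,1\big)\big|=|s|\qquad(0\le n\le3).
\end{equation}

\emph{Step 5: the eigenvalues on $A$.} The algebra $A$ has rank $n+2$, and it contains a root system of type $D_n$. For $n\ge2$ we have $\tilde e_i=e_i$, and the $W(D_n)$-invariants of $A$ are spanned by $\tilde\pi$ and $\tilde\sigma$. So for $n=0,2,3$ the element $\cE*\tilde\pi$ is a combination of $\tilde\pi$ and $\tilde\sigma$. By \eqref{eq:Eclose}, the coefficient of $\tilde\sigma$ is a unit. In these three cases we may therefore replace $K$ by multiplication by $\tilde\sigma$.

If $n=0$, write $\tilde\sigma^2=a\tilde\sigma+b\tilde\pi$ with $a,b\in s\cO$. Pairing with $\tilde\sigma$ and using \eqref{eq:key} gives $|b|=|s|$. So $a^2+4b\ne0$, and there are two simple eigenvalues.

If $n=1$, write $\tilde e_1*\tilde\sigma=b\tilde\pi+b'\tilde e_1+b''\tilde\sigma$, with coefficients in $s\cO$. Pairing with $\tilde\sigma$ again gives $|b|=|s|$. By \eqref{eq:local}, the characteristic polynomial of $\tilde e_1$ on $A$ is
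\[\lambda^3+O(s)\lambda^2+O(s)\lambda+b+O(s^2).\]
Its roots $\lambda_1,\lambda_2,\lambda_3$ have the same leading terms as the three cube roots of $-b$. By \eqref{eq:Eclose}, the eigenvalues of $K$ are $2y-\kappa\lambda_i^2+O(s)$. Their differences have absolute value $|s|^{2/3}$, so they are simple.

If $n=2$, then $(\tilde\sigma*e_1,e_2)\ne0$ by \eqref{eq:key}. So $\tilde\sigma$ has different eigenvalues on the roots $e_1+e_2$ and $e_1-e_2$. By Lemma~\ref{lem:sym} each has multiplicity at least two, and hence exactly two.

If $n=3$, the group $W(D_3)$ acts on the $e_i$ by permutations and even sign changes. Therefore $e_1*e_2=\theta e_3$ for a scalar $\theta$, and $e_1^2=e_2^2=e_3^2$ is an invariant element $w$. By \eqref{eq:key}, $\theta\ne0$. Squaring the first relation gives $w^2=\theta^2w$. As $w\equiv-\tilde\sigma$ modulo $s$, the idempotent $w/\theta^2$ is neither $0$ nor $\tilde\pi$. So $\tilde\sigma$ has two distinct eigenvalues. By Lemma~\ref{lem:sym} their multiplicities are $4$ and $1$.

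If $n\ge4$, Lemma~\ref{lem:sym}(2) gives an eigenvalue of multiplicity at least $n+2$. This is the rank of $A$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mmp}]
For irrational surfaces use Propositions~\ref{prop:nef} and~\ref{prop:conic}, noting that $T=\omega\cdot f/2$ in the ruled case. For rational surfaces use Theorem~\ref{thm:novikov} with $\bar q=1$. By Propositions~\ref{prop:conic} and~\ref{prop:dP}, the coefficients of $z^T$ are nonzero unless $\ell=0$ and $Y=\F_0$.

In that case exactly two of them vanish. By Step 2 above, they belong to the double eigenvalue $\mu$ attached to the root $\alpha$ of $Y$, and
\[\mu=-\frac12(K\alpha,\alpha)=-\frac12\sum_{c_1\cdot\beta=1}N_\beta(\alpha\cdot\beta)^2z^{\omega\cdot\beta}.\]
There is no cancellation in this sum. Since $c_1(\F_0)$ is even, the sum is empty if $k=0$. For the same reason, if $k>0$, every class that contributes has $\sum a_i\ge1$, and so $\omega\cdot\beta\ge T+b_k$. Equality holds for $\beta=f-E_k$. Hence $\val\mu=T+b_k=2T-T_k$.
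\end{proof}

\begin{remark}
The patterns $1+1$, $1+1+1$, $2+2$ and $4+1$ in Step 5 are those of the singular fibres of the Seiberg--Witten curves with $n\le3$ massless flavours \cite{SW}. Theorem~\ref{thm:mult} does not extend to arbitrary characters $q$. The surface $\F_1$ has no roots, yet two of its eigenvalues collide when $27q^{3G_1}+256q^H=0$.
\end{remark}

\appendix

\section{The domain of convergence for rational surfaces}

\subsection{An upper bound for the invariants}

\begin{lemma}\label{lem:bound}
If $d=\beta\cdot f\ge1$, then $N_\beta\le C^{d+n_\beta}d^{\,n_\beta}$.
\end{lemma}

\begin{proof}
Further blow-ups do not change $N_\beta$. If $X_0=\PP^2$, blow up one more point and take for $f$ the pencil of lines through it; this does not change $d$. After another blow-up we may assume that $X_0=\F_0$.

Let $N_\beta\ne0$, and write $\beta=\gamma-\sum a_iE_i$, where $\gamma$ has bidegree $(d,j)$. By \eqref{eq:mono}, $N_\beta\le N_\gamma/\prod a_i!$. If $j=0$, then $d=1$ and $N_\gamma=1$. So let $j\ge1$, and put $n=n_\gamma=2d+2j-1$.

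A curve counted by $N_\gamma$ is parametrised by a pair of maps $\PP^1\to\PP^1$ of degrees $d$ and $j$. Choose preimages of the $n$ given points, and put the first three at $0,1,\infty$. We obtain a point of
\[\PP^{2d+1}\times\PP^{2j+1}\times(\PP^1)^{n-3}\]
satisfying $2n$ incidence equations. It is an isolated solution, because only finitely many curves pass through the given points.

The equations are sections of globally generated line bundles, so the number of isolated solutions is at most the intersection number \cite[\S12.2]{Fu}. With $h_1,h_2,\zeta_i$ the hyperplane classes, this gives
\[N_\gamma\le\int h_1^3h_2^3\prod_{i=4}^n(h_1+d\zeta_i)(h_2+j\zeta_i)=\binom{n-3}{2d-2}j^{2d-2}d^{2j-2}\le2^ne^{2j}d^{\,n}.\]
To conclude, use $n=n_\beta+\sum a_i\le n_\beta+rd$ and $d^{a_i}/a_i!\le e^d$.
\end{proof}

\subsection{Convergence}
Let $\omega$ be admissible with $T=0$. For $\Bbbk=\C$, the terms of \eqref{eq:product} are bounded by constant multiples of
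\[w_{\beta,h}=\|\beta\|^3N_\beta|q^\beta|\frac{|t|^{n_\beta-h}}{(n_\beta-h)!},\qquad0\le h\le\min(3,n_\beta).\]

\begin{proposition}\label{prop:conv}
Consider the classes $\beta\notin\{E_1,\dots,E_r\}$ with $N_\beta\ne0$.
\begin{enumerate}
\item In the situation of Theorem~\ref{thm:complex}(2), put $a=a_1+\dots+a_j$. There are finitely many pairs $(\beta,h)$ with $a=0$ and $n_\beta=h$, and for these $w_{\beta,h}\le C$. The sum of all other $w_{\beta,h}$ is at most $C\eta$.
\item In the situation of Theorem~\ref{thm:complex}(3), the sum of the $w_{\beta,h}$ with $d\ge1$ is at most $Ce^{-\ell/2}$.
\item For $\Bbbk=\Lambda$, the product converges if $|t|<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The image of $\beta$ in $Z$ is a curve of anticanonical degree $n_\beta+a+1$. As $c_1(Z)$ is ample, $\|\beta\|\le C(n_\beta+a+1)$. By \eqref{eq:size}, $|q^\beta|\le\eta^a$. Lemma~\ref{lem:bound} and the inequality $d^{\,n_\beta}/(n_\beta-h)!\le d^3e^d$ give
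\[w_{\beta,h}\le C^{n_\beta+a+1}\eta^{\,a+n_\beta-h}.\]
This also holds for the finitely many classes with $d=0$. The number of classes with a given value of $n_\beta+a$ grows polynomially, and the claim follows.

(2) There are at most $(d+1)^r$ classes for each $d$ and $n_\beta$, and $|q^\beta|\le e^{-\ell d}$. By Lemma~\ref{lem:bound}, the sum is at most
\[\sum_{d\ge1}C^de^{-\ell d}\sum_{n\ge0}\frac{(Cd|t|)^n}{n!}=\sum_{d\ge1}\big(Ce^{C|t|-\ell}\big)^d\le Ce^{-\ell/2}.\]

(3) If $\ell>0$, the terms have absolute value at most $e^{-\ell d}|t|^{n_\beta-h}$, and there are finitely many classes for each $d$ and $n_\beta$. If $\ell=0$, argue as in (1) with $Z=Y$ and $j=k$. Then $\eta<1$, and the terms have absolute value at most $\eta^{\,a+n_\beta-h}$.
\end{proof}

\subsection{Divergence}

\begin{proposition}\label{prop:div}
The product diverges if $\omega$ is not admissible. For admissible $\omega$, it diverges if $\Bbbk=\Lambda$ and $\rho|t|\ge1$, or if $\Bbbk=\C$ and $\rho|t|>C(1+\ell)$.
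\end{proposition}

\begin{proof}
Every nonzero class pairs nontrivially with some element of an integral basis of $H^2$. So it suffices to show that the $\Phi_\beta$ do not tend to zero. If $\omega$ is not admissible, the terms $\Phi_E=q^E$ of the $(-1)$-curves show this.

Otherwise assume $T=0$, and use only classes pulled back from $X_0$. If $X_0=\PP^2$, then $|q^{df}|=1$. Both claims follow from the bound $N_{df}\ge c^d(3d-1)!$ of \cite{DI}; see also \cite[Section~3]{Zi}.

Let $X_0$ be ruled, with section class $S$ of square $0$ or $-1$. The classes $S+jf$ with $j\ge0$ have $N_\beta=1$ and $|q^\beta|=e^{-\ell}$. This settles the case $\Bbbk=\Lambda$.

For $\Bbbk=\C$, define
\[\beta_0=f,\qquad\beta_1=S+(\lceil\ell\rceil+1)f,\qquad\beta_i=\beta_{i-1}+\beta_{i-2},\]
and put $P=c_1\cdot\beta_1\in[2\ell+3,2\ell+6]$. Let $F_i$ be the Fibonacci numbers, with $F_0=0$ and $F_1=1$. For $i\ge1$ we have $\beta_i\cdot f=F_i$ and $PF_i\le c_1\cdot\beta_i\le2PF_i$.

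Two consecutive classes are nef and form a basis of the unimodular lattice $H^2(X_0,\Z)$. In particular $\beta_{i-1}\cdot\beta_{i-2}\ge1$. Define $\gamma$ by $\gamma\cdot\beta_{i-1}=1$ and $\gamma\cdot\beta_{i-2}=-1$. Inverting the Gram matrix gives $-\gamma^2=\beta_i^2$, which is at most $(c_1\cdot\beta_i)^2$ by the Hodge index theorem. Put $M_i=N_{\beta_i}/n_{\beta_i}!$. Lemma~\ref{lem:wdvv} on $X_0$ yields
\[M_i\ge\frac{M_{i-1}M_{i-2}}{(2PF_i)^3},\qquad M_0=1,\qquad M_1=\frac1{(P-1)!}.\]
Since $F_{i-h+1}F_h\le F_i$, it follows that
\[-\log M_i\le F_iP\log P+3\sum_{h=2}^iF_{i-h+1}\log(2PF_h)\le F_i\,(P\log P+C\log P).\]
For $|t|\ge1$ we obtain
\[|t\,\Phi_{\beta_i}|\ge\exp\big(F_i\,(P\log|t|-P\log P-C\log P-\ell)\big).\]
The right side is unbounded in $i$ once $|t|$ exceeds a sufficiently large constant multiple of $P$.
\end{proof}

\end{document}
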